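\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Fusion Frames and Local Perturbations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\{(W_i,v_i)\}_{i\in I}$ be a fusion frame for a Hilbert space, and let a local frame be
given in each $W_i$. Casazza, Kutyniok, and Li showed that small
$(\lambda_1,\lambda_2)$-perturbations of the local frames span subspaces which again form a
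fusion frame, and they gave explicit bounds for it.

We derive their theorem directly from the definitions, using one inversion in the unit sphere
and the triangle inequality. The argument also replaces their error parameter, which is of order
$\sqrt{\lambda_1+\lambda_2}$, by $\lambda_1+\lambda_2$. No smaller multiple of
$\lambda_1+\lambda_2$ is possible.
\end{abstract}


\section{Introduction}

Fusion frames describe signals through their projections onto weighted, overlapping subspaces.
They were introduced as frames of subspaces in \cite{CK04} and developed into a model for
distributed processing by Casazza, Kutyniok, and Li \cite{CKL}. In a sensor network, a sensor
corresponds to a vector and a cluster of sensors to the subspace those vectors span. Displacing
the sensors moves the subspaces, and one needs to know that the network still determines every
signal stably.

\subsection{Perturbations of Fusion Frame Systems}

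The main theorem of \cite{CKL}, its Theorem~5.6, gives such a guarantee. (We use the numbering
of the 2006 preprint throughout.) The displacement is measured by a Paley--Wiener condition with
two parameters, of the kind studied by Hilding \cite{Hil48} and, for frames, by Casazza and
Christensen \cite{CC97}.

The proof in \cite{CKL} has three stages. First, the equivalence of the original and perturbed
local frames is combined with an expansion in a canonical dual frame to bound the angle between
their spans \cite[Prop.~5.4]{CKL}. Second, two such bounds are turned into an estimate for the
difference of the orthogonal projections. Third, a perturbation result for subspaces
\cite[Prop.~5.2]{CKL} is applied.

We are not aware of another proof of this theorem. The closest related work is that of
Christensen, Lennard, and Lewis \cite{CLL00} and of Christensen, Kim, Kim, and Lim
\cite{CKKL05}, who treat perturbations of a single frame sequence under a hypothesis on the gap
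or the angle between the two spans. Kutyniok, Paternostro, and Philipp \cite{KPP17} use gaps to
study duals of operator-valued frame sequences and fusion frames, measuring the perturbation by
the distance between analysis operators.

\subsection{A Direct Approach}

The fusion frame inequality involves only the \emph{lengths} of projections, and the length of
the projection of $f$ onto a subspace is the supremum of $|\ip{f}{x}|$ over the unit ball of that
subspace. It therefore suffices to move each unit vector of one span a short distance into the
unit ball of the other. The perturbation condition supplies a candidate. If the candidate is too
long, we invert it in the unit sphere.

This observation replaces the first two stages above. Of the third stage only the triangle
inequality in $\ell^2(I)$ remains, and its use here is taken from \cite{CKL}. The proof needs no
frame operators, dual frames, equivalence of sequences, or products and differences of
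projections, and it quotes no result from frame theory or perturbation theory.

\subsection{Contents}

Section~\ref{sec:review} collects the definitions. Section~\ref{sec:robust} contains the proof
and an example showing that the resulting constant is optimal. Section~\ref{sec:discussion}
comments on the relation to other arguments.


\section{Review of Fusion Frames and Notation}
\label{sec:review}

Throughout, $\cH$ is a real or complex Hilbert space, and $\pi_W$ is the orthogonal projection
onto a closed subspace $W$. A family $\{f_j\}_{j\in J}$ in $W$ is a \emph{frame} for $W$ if
$\sum_j|\ip{f}{f_j}|^2$ lies between two fixed positive multiples of $\norm{f}^2$ for all
$f\in W$. The next two definitions are those used in \cite{CKL}.

\begin{definition}
Closed subspaces $W_i\subseteq\cH$ with weights $v_i>0$, $i\in I$, form a \emph{fusion frame}
with \emph{bounds} $0<C\le D<\infty$ if
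\[
C\norm{f}^2\le\sum_{i\in I}v_i^2\norm{\pi_{W_i}f}^2\le D\norm{f}^2
\quad\mbox{for all } f\in\cH.
\]
If moreover $\{f_{ij}\}_{j\in J_i}$ is a frame for $W_i$ for each $i$, then
$\{(W_i,v_i,\{f_{ij}\}_{j\in J_i})\}_{i\in I}$ is a \emph{fusion frame system} with
\emph{local frames} $\{f_{ij}\}_{j\in J_i}$.
\end{definition}

No nonzero vector of $W_i$ is orthogonal to all $f_{ij}$, so $W_i$ is their closed linear span.
This is the only property of the local frames that we use.

\begin{definition}
Let $0\le\lambda_1,\lambda_2<1$. A family $\{\tilde f_j\}_{j\in J}$ in $\cH$ is a
\emph{$(\lambda_1,\lambda_2)$-perturbation} of $\{f_j\}_{j\in J}$ if
\begin{equation}\label{eq:pert}
\Big\|\sum_{j\in J}a_j(f_j-\tilde f_j)\Big\|
\le\lambda_1\Big\|\sum_{j\in J}a_jf_j\Big\|
+\lambda_2\Big\|\sum_{j\in J}a_j\tilde f_j\Big\|
\quad\mbox{for all }\{a_j\}\in\ell^2(J).
\end{equation}
\end{definition}

We need \eqref{eq:pert} only for finitely supported $\{a_j\}$. From now on we write
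$\lambda=\lambda_1+\lambda_2$.


\section{Robustness under Local Perturbations}
\label{sec:robust}

We first consider a single subspace and then sum over the system.

\subsection{Perturbation of One Local Frame}

\begin{proposition}\label{prop:local}
Let $\{\tilde f_j\}_{j\in J}$ be a $(\lambda_1,\lambda_2)$-perturbation of $\{f_j\}_{j\in J}$,
and let $\tW$ and $W$ be their respective closed linear spans. Then
\[
\big|\,\norm{\pi_Wf}-\norm{\pi_{\tW}f}\,\big|\le\lambda\norm{f}
\quad\mbox{for all } f\in\cH.
\]
\end{proposition}

\begin{proof}
Let $x=\sum_ja_jf_j$ be a finite linear combination with $\norm{x}=1$, and put
$y=\sum_ja_j\tilde f_j$. By \eqref{eq:pert}, $\norm{x-y}\le\lambda\max\{1,\norm{y}\}$.
If $\norm{y}\le1$, set $z=y$. Otherwise set $z=y/\norm{y}^2$, so that
\begin{equation}\label{eq:inversion}
\norm{x-z}^2
=\frac{\norm{y}^2-2\operatorname{Re}\ip{x}{y}+1}{\norm{y}^2}
=\frac{\norm{x-y}^2}{\norm{y}^2}.
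\end{equation}
In both cases $z\in\tW$, $\norm{z}\le1$, and $\norm{x-z}\le\lambda$. Hence
\[
|\ip{f}{x}|\le|\ip{\pi_{\tW}f}{z}|+|\ip{f}{x-z}|\le\norm{\pi_{\tW}f}+\lambda\norm{f}.
\]
The vectors $x$ are dense in the unit sphere of $W$, so taking the supremum gives
$\norm{\pi_Wf}\le\norm{\pi_{\tW}f}+\lambda\norm{f}$ (which is trivial if $W=\{0\}$).
Exchanging the two families exchanges $\lambda_1$ and $\lambda_2$ and preserves $\lambda$.
This gives the other inequality.
\end{proof}

\begin{remark}
Identity \eqref{eq:inversion} is a classical property of inversion, known in potential theory as
the symmetry lemma \cite[Ch.~1]{ABR01}. Comparing two convex sets, here two unit balls, through
their support functions is likewise a standard device.
\end{remark}

\subsection{Perturbation of the Whole System}

The following is \cite[Thm.~5.6]{CKL}, strengthened by its last sentence.

\begin{theorem}\label{thm:main}
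Suppose that $\{(W_i,v_i,\{f_{ij}\}_{j\in J_i})\}_{i\in I}$ is a fusion frame system for $\cH$
with bounds $C$ and $D$. For each $i\in I$, let $\tW_i$ be the closed linear span of a
$(\lambda_1,\lambda_2)$-perturbation of $\{f_{ij}\}_{j\in J_i}$, where
$0\le\lambda_1,\lambda_2<1$. Put $V=(\sum_{i\in I}v_i^2)^{1/2}$, and let $\eps>0$ satisfy
$\eps V<\sqrt{C}$ and
\begin{equation}\label{eq:eps}
1-\frac{\eps^2}{2}
=\frac{1-\lambda_1}{1+\lambda_2}-\lambda_1\frac{1+\lambda_2}{1-\lambda_1}-\lambda_2.
\end{equation}
Then $\{(\tW_i,v_i)\}_{i\in I}$ is a fusion frame for $\cH$ with bounds
\[
(\sqrt{C}-\eps V)^2\quad\mbox{and}\quad(\sqrt{D}+\eps V)^2.
\]
The conclusion still holds if \eqref{eq:eps} is weakened to $\eps\ge\lambda_1+\lambda_2$.
\end{theorem}

\begin{proof}
On the right of \eqref{eq:eps} the first fraction is at most $1$ and the second is at least $1$.
Thus \eqref{eq:eps} gives $\eps^2\ge2\lambda\ge\lambda^2$, and it suffices to assume
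$\eps\ge\lambda$.

Let $\norm{f}=1$. By Proposition~\ref{prop:local}, the numbers $v_i\norm{\pi_{\tW_i}f}$ and
$v_i\norm{\pi_{W_i}f}$ differ by at most $\eps v_i$. The sequence
$\{v_i\norm{\pi_{W_i}f}\}_{i\in I}$ has $\ell^2$-norm between $\sqrt{C}$ and $\sqrt{D}$, so the
triangle inequality in $\ell^2(I)$ yields
\[
0<\sqrt{C}-\eps V
\le\Big(\sum_{i\in I}v_i^2\norm{\pi_{\tW_i}f}^2\Big)^{1/2}
\le\sqrt{D}+\eps V.
\]
Squaring and rescaling $f$ proves the theorem.
\end{proof}

\subsection{Sharpness of the Bounds}

This subsection is not needed for the proof. Equation \eqref{eq:eps} can be rewritten as
\begin{equation}\label{eq:eps2}
\eps^2=2\lambda\Big(\frac{1}{1+\lambda_2}+\frac{1}{1-\lambda_1}\Big).
\end{equation}
The parameter of \cite{CKL} is therefore asymptotic to $2\sqrt{\lambda}$ as $\lambda\to0$,
whereas Theorem~\ref{thm:main} permits $\eps=\lambda$ whenever $\lambda>0$. The next example
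shows that the condition $\eps\ge\lambda$ cannot be relaxed to $\eps\ge c\lambda$ with a
constant $c<1$.

\begin{example}
Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$, $n\ge2$. Take $W_i=\RR e_i$ with weight
$1$ and local frame $\{e_i\}$, so that $C=D=1$ and $V=\sqrt{n}$. For $0<|s|\le1$ put
\[
u=\frac{1}{\sqrt{n}}\sum_{i=1}^ne_i,\qquad
\tilde e_i=e_i+\frac{s}{\sqrt{n}}\,u,\qquad \tW_i=\RR\tilde e_i.
\]
Then $\{\tilde e_i\}$ is an $(|s|/\sqrt{n},0)$-perturbation of $\{e_i\}$, and $\lambda V=|s|$.
The unit vector $u$ satisfies
\begin{equation}\label{eq:example}
\sum_{i=1}^n\norm{\pi_{\tW_i}u}^2
=\sum_{i=1}^n\frac{|\ip{u}{\tilde e_i}|^2}{\norm{\tilde e_i}^2}
=\frac{(1+s)^2}{1+(2s+s^2)/n}.
\end{equation}
For $s=-1$ this vanishes, so the fusion frame property can fail as soon as
$\lambda V=\sqrt{C}$. For $|s|<1$, Theorem~\ref{thm:main} with $\eps=\lambda$ gives the bounds
$(1-|s|)^2$ and $(1+|s|)^2$. As $n\to\infty$, the value \eqref{eq:example} tends to the first of
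these if $s<0$ and to the second if $s>0$.

For this system and $\lambda_2=0$, Theorem~\ref{thm:main} thus covers the exact range of
stability, $\lambda_1<1/\sqrt{n}$. By \eqref{eq:eps2}, the hypotheses of \cite{CKL} force
$\lambda_1<1/(4n)$.
\end{example}


\section{Discussion}
\label{sec:discussion}

One could also shorten the argument of \cite{CKL} by estimating the two one-sided gaps between
$W$ and $\tW$ and quoting the theorem that $\norm{\pi_W-\pi_{\tW}}$ equals the larger of them
(see \cite[Sec.~4.1]{KPP17}). Comparing the lengths of the projections makes that theorem
unnecessary.

The direct proof also avoids two delicate points in the preprint version of \cite{CKL}. There
the constant in \eqref{eq:eps} is used with the two families in either order, although it is not
symmetric in $\lambda_1$ and $\lambda_2$, and estimates pass between norms and squared norms
with their constants unchanged. Theorem~\ref{thm:main} shows that the bounds stated there are
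nevertheless correct, in any dimension and for finite or infinite index sets.


\begin{thebibliography}{9}

\bibitem{ABR01}
S.~Axler, P.~Bourdon, and W.~Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer,
New York, 2001.

\bibitem{CC97}
P.~G. Casazza and O.~Christensen, \emph{Perturbation of operators and applications to frame
theory}, J. Fourier Anal. Appl. 3 (1997), 543--557.

\bibitem{CK04}
P.~G. Casazza and G.~Kutyniok, \emph{Frames of subspaces}, in Wavelets, Frames and Operator
Theory, Contemp. Math. 345, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{CKL}
P.~G. Casazza, G.~Kutyniok, and S.~Li, \emph{Fusion frames and distributed processing},
Appl. Comput. Harmon. Anal. 25 (2008), 114--132; preprint arXiv:math/0605374 (2006).

\bibitem{CKKL05}
O.~Christensen, H.~O. Kim, R.~Y. Kim, and J.~K. Lim, \emph{Perturbation of frame sequences in
shift-invariant spaces}, J. Geom. Anal. 15 (2005).

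\bibitem{CLL00}
O.~Christensen, C.~Lennard, and C.~Lewis, \emph{Perturbation of frames for a subspace of a
Hilbert space}, Rocky Mountain J. Math. 30 (2000), 1237--1249.

\bibitem{Hil48}
S.~H. Hilding, \emph{Note on completeness theorems of Paley--Wiener type}, Ann. of Math. (2) 49
(1948), 953--955.

\bibitem{KPP17}
G.~Kutyniok, V.~Paternostro, and F.~Philipp, \emph{The effect of perturbations of
operator-valued frame sequences and fusion frames on their duals}, Oper. Matrices 11 (2017),
301--336; arXiv:1509.04160.

\end{thebibliography}

\end{document}
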